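\documentclass{amsart}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal{T}}

\begin{document}

\title{Triples of toroidal Dehn surgeries on hyperbolic knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Teragaito found infinitely many hyperbolic knots with toroidal Dehn surgeries at three consecutive integers.
We determine, up to translation, all triples that occur as the set of toroidal slopes of a hyperbolic knot.
Apart from two knots, there are exactly four types, and each is realized along an arithmetic progression of slopes.
In particular, infinitely many hyperbolic knots have three integral toroidal slopes which are not consecutive.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $K$ be a knot in $S^3$ with exterior $E(K)$.
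We identify slopes on $\partial E(K)$ with elements of $\mathbb{Q}\cup\{\infty\}$, the meridian being $\infty$, and write $K(s)$ for the result of $s$-Dehn surgery.
The \textit{distance} between two slopes is their minimal geometric intersection number.
A slope $s$ is \textit{toroidal} if $K(s)$ contains an incompressible torus, and $\T(K)$ denotes the set of toroidal slopes.

Suppose that $K$ is hyperbolic.
Then every toroidal slope is an integer or a half-integer \cite{GL1}, and at most one is not an integer \cite{GWZ}.
A conjecture of Eudave-Mu\~noz \cite{EM1} states that $|\T(K)|\le 3$.
Gordon and Wu \cite[Corollary 24.5]{GW2} showed that it can fail only if $\T(K)$ consists of four consecutive integers, and Dunfield \cite{D} verified it for exteriors with at most nine ideal tetrahedra.

This paper concerns the extremal case $|\T(K)|=3$.
The classical examples are the figure-eight knot, with $\{-4,0,4\}$, and the $(-2,3,7)$-pretzel knot, with $\{16,37/2,20\}$.
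For each $n\ge 2$, Teragaito \cite{T} constructed a hyperbolic knot of tunnel number one for which $m,m+1,m+2$ are toroidal, where $m=5n^2+5n+1$.
These values of $m$ have density zero.
We extend each of them to a full residue class, determine all the toroidal slopes of the resulting knots, and obtain triples of a different type.

\begin{theorem}\label{thm:main}
For integers $n$ and $j$, put
\[
m=5n^2+5n+1+j(5n+3)^2.
\]
\begin{enumerate}
\item If $n\ge 2$ or $n\le -3$, there is a tunnel number one, hyperbolic knot $K_{n,j}$ with $\T(K_{n,j})=\{m,m+1,m+2\}$.
\item If $n=1$ and $j\ne 0$, there is a tunnel number one, hyperbolic knot $K_{1,j}$ with $\T(K_{1,j})=\{m,m+1,m+3\}$. Here $m=64j+11$.
\item For every $N$, infinitely many triples of consecutive integers are each shared by at least $N$ distinct knots in \textup{(1)}.
\end{enumerate}
\end{theorem}

For instance, (1) covers every $m\equiv 31\pmod{144}$ and every $m\equiv 31\pmod{169}$.
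Part (2) completes the list of possible types.

\begin{theorem}\label{thm:types}
Let $K$ be a hyperbolic knot with $|\T(K)|=3$, other than the figure-eight knot, the $(-2,3,7)$-pretzel knot and its mirror image.
Then, for some integer $m$, the set $\T(K)$ is one of
\begin{gather*}
\{m,m+1,m+2\},\qquad \{m,m+1,m+3\},\\
\{m,m+2,m+3\},\qquad \{m,m+\tfrac32,m+3\}.
\end{gather*}
Conversely, each of the four types is realized by tunnel number one, hyperbolic knots for all $m$ in an infinite arithmetic progression.
\end{theorem}

Our knots are obtained by surgery on the minimally twisted five-chain link.
The exceptional surgeries on this link were classified by Martelli, Petronio and Roukema \cite{MPR}, following \cite{MP}, and Roukema \cite{R} tabulated the exceptional slopes of its cusped fillings.
The toroidal fillings below are therefore implicit in their work.
What we add is to locate a two-parameter family of knots in $S^3$ among these fillings, and to derive the two theorems.
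The knots of the fourth type are not new: they come from Berge's knot in a solid torus, and their surgeries can be read from \cite{MP} (see also \cite{ALR}).
The results quoted from \cite{MPR,Ma} have rigorous computer-assisted proofs. No further machine computation is used.

We do not settle Eudave-Mu\~noz's conjecture, nor do we determine all the integers $m$ that occur for each type.
Theorem \ref{thm:types} does show that the conjecture cannot be proved by excluding the configuration formed by some three of four consecutive integers.
An example at the end of the paper shows that its analogue for knots in lens spaces is false, even for consecutive integers.

\section{Construction}\label{sec:const}

As in \cite{MPR}, let $M_5$ be the exterior of the minimally twisted five-chain link $L_1\cup\dots\cup L_5$.
Let $M_4$ and $M_3$ be the exteriors of the chain links obtained from it by one and two successive $(-1)$-blow-downs.
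We write $M_i(a_1,\dots,a_i)$ for a Dehn filling in meridian-longitude coordinates, with a dot for an unfilled torus.
The slopes on the magic manifold $M_3$ are the negatives of those in \cite{MP}.
Homeomorphisms may reverse orientation.

We use three rules from \cite[Section 1]{MPR}.
First, the slopes may be permuted cyclically or reversed.
Second, a slope $-1$ may be blown down:
\begin{equation}\label{eq:blow}
M_i(\dots,a,-1,b,\dots)\cong M_{i-1}(\dots,a+1,b+1,\dots)\qquad (i=4,5).
\end{equation}
Third, a symmetry of $M_5$ gives
\begin{equation}\label{eq:sym5}
M_5(a,b,c,d,e)\cong M_5\bigl(\tfrac1b,\tfrac1a,1-c,\tfrac{d}{d-1},1-e\bigr).
\end{equation}
Applying \eqref{eq:sym5} to $M_5(-1,a-1,b,c,d-1)$ and blowing down, we obtain the first homeomorphism below. The second follows by cyclic symmetry.
\begin{equation}\label{eq:sym4}
\begin{split}
M_4(a,b,c,d)&\cong M_4\bigl(\tfrac{a}{a-1},2-b,\tfrac{c}{c-1},2-d\bigr),\\
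M_4(a,b,c,d)&\cong M_4\bigl(2-a,\tfrac{b}{b-1},2-c,\tfrac{d}{d-1}\bigr).
\end{split}
\end{equation}
Their composition, denoted by $\rho$, replaces each slope $s$ by $(s-2)/(s-1)$.

Let $P$ be a pair of pants.
We write $D(a,b)$ for any manifold obtained from $P\times S^1$ by filling two boundary tori along slopes at distances $a$ and $b$ from the fiber.
We write $Y(a,b;c,d)$ for any union $D(a,b)\cup D(c,d)$ in which the two fibers meet once on the common torus.
This torus is incompressible if $a,b,c,d\ge 2$.
For a reduced fraction $s=u/v$, put $\nu(s)=|u|$ and $\delta(s)=|v|$.

\begin{lemma}\label{lem:formulas}
The following hold.
\begin{enumerate}
\item $M_5(\infty,a,b,c,d)=Y(\nu(a),\delta(b);\delta(c),\nu(d))$.
\item $M_5(1,a,b,c,d)=Y(\nu(a-1),\nu(c);\nu(b),\nu(d-1))$.
\item $M_5(0,a,b,c,d)=Y(\delta(a),\delta(d);\nu(b-1),\nu(c-1))$.
\item $M_3(0,a,b)=Y(2,3;\delta(a),\delta(b))$.
\item $M_3(3,a,b)=Y(2,\nu(a-1);2,\nu(b-1))$.
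\item $M_3(1,a,b)$ and $M_3(2,a,b)$ have the form $Y(1,*;*,*)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Deleting $L_1$ leaves an open chain.
Its exterior consists of two copies of $P\times S^1$, one adjacent to $L_2,L_3$ and the other to $L_4,L_5$, whose fibers meet once.
The fiber is the longitude on $L_2$ and $L_5$, and the meridian on $L_3$ and $L_4$.
This proves (1).
By \eqref{eq:sym5} and cyclic permutations,
\begin{align*}
M_5(1,a,b,c,d)&\cong M_5\bigl(\infty,1-a,\tfrac1c,\tfrac1b,1-d\bigr),\\
M_5(0,a,b,c,d)&\cong M_5\bigl(1,\tfrac{a}{a-1},1-b,\tfrac1d,\tfrac1c\bigr),
\end{align*}
which give (2) and (3).
The rest follows from these, since \eqref{eq:blow} identifies $M_3(k,a,b)$ with each of
\begin{gather*}
M_5(k,a-2,-1,-2,b-1),\qquad M_5(k-1,-1,a-2,-1,b-1),\\
M_5(k-2,-1,a-1,b-1,-1).\qedhere
\end{gather*}
\end{proof}

For an integer $n$ and a rational number $x$, set
\[
X_{n,x}(k)=M_5\bigl(k,x,-n,3,-\tfrac12\bigr).
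\]

\begin{lemma}\label{lem:fillings}
We have
\begin{align*}
X_{n,x}(-1)&=Y(2,3;\delta(x),|n+1|),\\
X_{n,x}(0)&=Y(\delta(x),2;|n+1|,2),\\
X_{n,x}(1)&=Y(\nu(x-1),3;|n|,3),\\
X_{n,x}(2)&\cong M_4\bigl(\tfrac23,\tfrac23,2-\tfrac1x,1-n\bigr).
\end{align*}
Moreover, $X_{1,x}(2)=Y(2,4;\nu(x),3)$.
\end{lemma}

\begin{proof}
For $k=0,1$, apply Lemma \ref{lem:formulas}(3) and (2).
For $k=-1$, the rules \eqref{eq:blow} and \eqref{eq:sym4} give
\begin{align*}
X_{n,x}(-1)&\cong M_4\bigl(x+1,-n,3,\tfrac12\bigr)\cong M_4\bigl(1-x,\tfrac{n}{n+1},-1,-1\bigr)\\
&\cong M_3\bigl(2-x,\tfrac{n}{n+1},0\bigr),
\end{align*}
and Lemma \ref{lem:formulas}(4) applies.
For $k=2$, we use \eqref{eq:sym5}, \eqref{eq:blow} and \eqref{eq:sym4} in turn:
\begin{align*}
M_5\bigl(3,-\tfrac12,2,x,-n\bigr)&\cong M_5\bigl(-2,\tfrac13,-1,\tfrac{x}{x-1},n+1\bigr)\\
&\cong M_4\bigl(-2,\tfrac43,\tfrac{2x-1}{x-1},n+1\bigr)\cong M_4\bigl(\tfrac23,\tfrac23,2-\tfrac1x,1-n\bigr).
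\end{align*}
Finally, $X_{1,x}(2)\cong M_4(2,x+1,4,-\frac12)\cong M_5(1,-1,x,4,-\frac12)$, and Lemma \ref{lem:formulas}(2) applies.
\end{proof}

Now let $(n,j)$ be as in Theorem \ref{thm:main}(1) or (2), and put
\[
q=(5n+1)j+n,\qquad r=(5n+6)j+n+1,\qquad x=-\frac{5j+1}{q}=1-\frac rq.
\]
Since
\begin{equation}\label{eq:one}
(5j+1)(5n+1)-5q=1,
\end{equation}
we have $\nu(x)=|5j+1|$, $\delta(x)=|q|$ and $\nu(x-1)=|r|$.
If $j=0$, then $(q,r)=(n,n+1)$.
If $j\neq0$, then $|q|\ge|5n+1|-|n|\ge5$ and $|r|\ge|5n+6|-|n+1|\ge7$.
Thus $|q|,|r|\ge 2$ in all cases.

\begin{lemma}\label{lem:sphere}
$X_{n,x}(\infty)=S^3$.
\end{lemma}

\begin{proof}
Two slam-dunks turn the open chain with coefficients $(x,-n,3,-\frac12)$ first into $(x,-n,5)$, and then into the Hopf link with coefficients $x$ and $-(5n+1)/5$.
The resulting lens space has trivial first homology by \eqref{eq:one}.
\end{proof}

We define $K_{n,j}$ to be the image of $L_1$ in this $3$-sphere.

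\begin{lemma}\label{lem:slope}
$X_{n,x}(k)=K_{n,j}(m+1+k)$, where $m$ is as in Theorem \ref{thm:main}.
\end{lemma}

\begin{proof}
Since the chain has odd length, it can be oriented so that all consecutive components have the same linking number $\varepsilon=\pm1$.
The linking matrix with diagonal $(a_1,\dots,a_5)$ then has determinant
\begin{equation}\label{eq:det}
a_1a_2a_3a_4a_5-\sum_i a_ia_{i+1}a_{i+2}+\sum_i a_i+2\varepsilon,
\end{equation}
with indices modulo $5$.
We have $\varepsilon=-1$, because $M_5(0,0,1,1,0)=Y(1,1;0,0)$ has an $S^2\times S^1$ summand.

Let $A$ be the rational linking matrix of $L_2\cup\dots\cup L_5$, and let $v$ be the vector of linking numbers with $L_1$.
After the surgery, the slope $k$ on $L_1$ becomes $k-v^{T}A^{-1}v$, which is \eqref{eq:det} divided by $\det A$.
For our coefficients, \eqref{eq:det} equals
\[
k\det A+(3n+1)x+\frac{1-5n}{2},\qquad\text{where}\quad \det A=\frac{(5n+1)x+5}{2}=-\frac1{2q}.
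\]
Hence the slope is $k+(6n+2)(5j+1)+(5n-1)q=k+m+1$.
\end{proof}

\section{Properties of $K_{n,j}$}\label{sec:property}

We need the following parts of the classification of exceptional fillings.
They come from \cite{MPR} and \cite[Theorems 1.1--1.3]{MP}, and are collected in \cite[Sections 1 and 2]{Ma}.
Some boundary tori may be left unfilled.

\begin{proposition}[\cite{MP,MPR,Ma}]\label{prop:known}
\leavevmode
\begin{enumerate}
\item A filling of $M_5$ with no slope in $\{\infty,0,1,-1,\frac12,2\}$ is hyperbolic, unless a symmetry takes it to $(-2,-2,-2,-2,-2)$ or $(-2,-\frac12,3,3,-\frac12)$.
\item A filling of $M_4$ with no slope in $\{\infty,0,1,2,-1,\frac12,\frac32,3\}$ is hyperbolic, unless a symmetry takes it to $(-2,-2,-2,-2)$.
In that case all four tori are filled along slopes in $\{-2,4,\frac23,\frac43\}$.
\item A filling of $M_3$ with no slope in $\{\infty,0,1,2,3\}$ is hyperbolic, unless, up to order, it contains one of the pairs $(-1,-1)$, $(\frac32,\frac52)$, $(4,\frac12)$ or is one of fourteen explicit triples.
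None of these triples contains both $\frac23$ and $\frac53$, and the only one containing both $4$ and $\frac32$ is $(4,\frac32,\frac32)$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lem:hyp}
$K_{n,j}$ is hyperbolic.
\end{lemma}

\begin{proof}
Since $|q|,|r|\ge2$, the slope $x$ is not $\infty$, an integer or $\frac12$.
If $n\ge2$ or $n\le-3$, Proposition \ref{prop:known}(1) therefore applies to $E(K_{n,j})=M_5(\cdot,x,-n,3,-\frac12)$.
If $n=1$, then $E(K_{1,j})\cong M_4(\cdot,x+1,4,-\frac12)$ with $\delta(x)\ge5$, and Proposition \ref{prop:known}(2) applies.
\end{proof}

\begin{lemma}\label{lem:tunnel}
If $b$ is an integer, then $M_5(\cdot,a,b,c,d)$ has a Heegaard splitting of genus two.
In particular, $K_{n,j}$ has tunnel number one.
\end{lemma}

\begin{proof}
Let $Q$ be the disk bounded by $L_2$ which meets each of $L_1$ and $L_3$ once.
We may place all the twisting of the chain in $Q$.
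Let $\beta$ be the short arc joining $L_4$ to $L_5$ at their clasp.
Consider the disjoint genus two handlebodies
\[
H=N(L_1\cup Q\cup L_3),\qquad H'=N(L_4\cup\beta\cup L_5).
\]
Shrinking $\beta$ to a point shows that the clasp can be undone by an isotopy of $H'$ supported away from $H$.
Do this, and collapse $Q$ to an arc.
Then $H\cup H'$ becomes a neighborhood of two split Hopf links joined by two parallel unknotted arcs.
This is the picture of the connected sum of two genus one splittings of $S^3$, so the region between $H$ and $H'$ is a product.
Hence we may assume that $S^3=H\cup H'$.

By definition, $H'$ is a boundary connected sum of $N(L_4)$ and $N(L_5)$, so it remains a handlebody after surgery on these components.
On the other side, $H$ is obtained from $P\times I$ by attaching $N(L_1)$, $N(L_2)$ and $N(L_3)$ along the three vertical annuli, where $P$ is the punctured disk given by $Q$.
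The annulus on $N(L_3)$ is meridional.
Since $b$ is an integer, it is longitudinal in the solid torus which replaces $N(L_3)$, and attaching that solid torus does not change $P\times I$.
Now cut along the vertical disk over an arc in $P$ which separates the other two boundary circles.
We see that, after the surgeries, $H$ is a boundary connected sum of $N(L_1)$ and the solid torus which replaces $N(L_2)$.
Removing a smaller neighborhood of $L_1$ leaves a compression body, as required.

Finally, $K_{n,j}$ is non-trivial by Lemma \ref{lem:hyp}.
\end{proof}

\begin{lemma}\label{lem:small}
Let $K$ be a hyperbolic knot.
Suppose that $K(s)$ is Seifert fibered over $S^2$ with at most three exceptional fibers, or that $K(s)=Y(a,b;c,d)$ with one of $a,b,c,d$ equal to $1$.
Then $s\notin\T(K)$.
\end{lemma}

\begin{proof}
Since $D(1,b)$ is a solid torus, a manifold of the second kind is either of the first kind or a connected sum of two manifolds of Heegaard genus at most one.
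Such a sum contains no incompressible torus.
In a manifold of the first kind, an incompressible torus is horizontal, and is a fiber of a fibration over the circle.
Then $s=0$, and $K$ is a fibered knot of genus one by \cite{Ga}.
So $K$ is the figure-eight knot, whose $0$-surgery is not Seifert fibered.
\end{proof}

\begin{lemma}\label{lem:n=1}
If $j\ne0$, then $\T(K_{1,j})=\{m,m+1,m+3\}$.
\end{lemma}

\begin{proof}
By Lemmas \ref{lem:fillings} and \ref{lem:slope}, the surgeries along $m$, $m+1$, $m+2$, $m+3$ yield, respectively,
\[
Y(2,3;|q|,2),\quad Y(|q|,2;2,2),\quad Y(|r|,3;1,3),\quad Y(2,4;|5j+1|,3).
\]
The first, second and fourth are toroidal, and the third is not, by Lemma \ref{lem:small}.
Thus $\T(K_{1,j})$ does not consist of four consecutive integers, and so it has only three elements by \cite[Corollary 24.5]{GW2}.
\end{proof}

\begin{lemma}\label{lem:consecutive}
If $n\ge2$ or $n\le-3$, then $\T(K_{n,j})=\{m,m+1,m+2\}$.
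\end{lemma}

\begin{proof}
The numbers $|n|,|n+1|,|q|,|r|$ are at least two, so these three slopes are toroidal by Lemmas \ref{lem:fillings} and \ref{lem:slope}.
By \cite[Corollary 24.5]{GW2}, it suffices to show that $K_{n,j}(m-1)=X_{n,x}(-2)$ and $K_{n,j}(m+3)=X_{n,x}(2)$ are hyperbolic.

The filling $X_{n,x}(-2)$ satisfies the hypothesis of Proposition \ref{prop:known}(1).
By \eqref{eq:det}, the two exceptions there have first homology of order $4$ and of infinite order.
On the other hand, $|m-1|=5n(n+1)\ge30$ if $j=0$, and $|m-1|\ge 20n^2+25n+9>30$ if $j\ne0$.
Hence $X_{n,x}(-2)$ is hyperbolic.

By Lemma \ref{lem:fillings},
\[
X_{n,x}(2)\cong M_4\bigl(\tfrac23,\tfrac23,y,1-n\bigr),\qquad y=2+\frac{q}{5j+1}.
\]
Here $\delta(y)\ge4$ if $j\ne0$, and $y=n+2$ if $j=0$.
Suppose that $n\ne2$ and $(n,j)\neq(-3,0)$.
Then the hypothesis of Proposition \ref{prop:known}(2) holds.
The exception would require $j=0$ and $n+2,\,1-n\in\{-2,4\}$, which is impossible because the sum of these two numbers is $3$.

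In the remaining cases, one of $y$ and $1-n$ equals $-1$.
Blowing it down gives $M_3(\frac23,\frac53,z)$, where $z=3+(11j+2)/(5j+1)\ge5$ if $n=2$, and $z=5$ if $(n,j)=(-3,0)$.
This manifold is hyperbolic by Proposition \ref{prop:known}(3).
\end{proof}

We note that for $j=0$ and $n\ge2$, the three slopes and the orders of all the exceptional fibers agree with those found in \cite{T}.

\section{Other triples of toroidal slopes}\label{sec:other}

We first verify, with the same rules, the known examples with a half-integral slope.

\begin{proposition}[cf.~\cite{MP}]\label{prop:berge}
For each $j\ne0$, there is a tunnel number one, hyperbolic knot $B_j$ with $\T(B_j)=\{m,m+\frac32,m+3\}$, where $m=-49j-20$.
\end{proposition}

\begin{proof}
Put $w=(2j+1)/(5j+2)$.
Since $5(2j+1)-2(5j+2)=1$, we have $M_3(\infty,\frac52,w)=S^3$.
Thus $M_3(\cdot,\frac52,w)$ is the exterior of a knot $B_j$.
It is hyperbolic by Proposition \ref{prop:known}(3), because $0<w<\frac12$.
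It has tunnel number one by Lemma \ref{lem:tunnel}, applied to $M_5(\cdot,\frac12,-1,-2,w-1)$.

By Lemma \ref{lem:formulas}, the slopes $0$ and $3$ yield $Y(2,3;2,|5j+2|)$ and $Y(2,3;2,|3j+1|)$.
Using $\rho$, we also find
\begin{align*}
M_3\bigl(\tfrac32,\tfrac52,w\bigr)&\cong M_4\bigl(-1,\tfrac32,\tfrac32,w-1\bigr)\cong M_4\bigl(\tfrac32,-1,-1,\tfrac{w-3}{w-2}\bigr)\\
&\cong M_3\bigl(\tfrac52,0,\tfrac{w-3}{w-2}\bigr)=Y(2,3;2,|8j+3|).
\end{align*}
These three manifolds are toroidal.
By \eqref{eq:det}, the determinant for $M_5(k,a-2,-1,-2,b-1)\cong M_3(k,a,b)$ is $k(ab-1)-(a+b+2)$.
As in Lemma \ref{lem:slope}, the slope $k$ therefore corresponds to the slope $k-49j-20$ of $B_j$.
There is no fourth toroidal slope by \cite[Corollary 24.5]{GW2}.
\end{proof}

\begin{proposition}\label{prop:far}
Let $K$ be a hyperbolic knot with at least three toroidal slopes, two of which have distance at least four.
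Then $K$ is the figure-eight knot, the $(-2,3,7)$-pretzel knot or its mirror image.
\end{proposition}

\begin{proof}
Assume that $K$ is not the figure-eight knot.
By \cite[Theorems 1.1 and 24.4]{GW2}, any two toroidal slopes at distance at least four arise as follows.
The exterior $E(K)$ is a filling of the exterior of the Whitehead link, the $2$-bridge link $3/10$ or the Whitehead sister link, and the two slopes are toroidal for that link exterior.
In the first two cases they are integral and have distance four.
In the third case one is integral, the other is half-integral, and they have distance five.
The three link exteriors are $M_3(\cdot,t,\cdot)$ for $t=-1,\frac12,\frac32$, respectively \cite{GW1,MP}.
So $E(K)\cong M_3(\cdot,t,w)$ for some $w$.
By Proposition \ref{prop:known}(3), the two slopes are $\{-1,3\}$, $\{0,4\}$ and $\{0,\frac52\}$, respectively, in the coordinates of $M_3$.

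Suppose that $t=-1$ or $\frac12$.
The meridian of $K$ has distance one from both slopes, so it is $\infty$.
The three integers between the two slopes are not toroidal, by Lemma \ref{lem:formulas}(4)--(6) and Lemma \ref{lem:small}.
A third toroidal slope is therefore an integer outside this interval, or a half-integer.
In either case it has distance at least five from one of the two slopes.
Hence we may assume that $t=\frac32$.

Applying $\rho$ to $M_4(-1,k-1,\frac32,w-1)$ gives
\[
M_3\bigl(k,\tfrac32,w\bigr)\cong M_3\bigl(\tfrac{2k-5}{k-2},\tfrac32,\tfrac{2w-5}{w-2}\bigr),
\]
which interchanges the slopes $k=0$ and $k=\frac52$.
So we may assume that $0$ is the one which is integral for $K$.
The meridian then has distance one from $0$ and distance two from $\frac52$, so it is $\infty$.
Writing $w=u/v$ in lowest terms, we obtain $|3u-2v|=1$.

A third toroidal slope $k$ is an integer by \cite{GWZ}.
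By the first paragraph, its distance is at most five from $\frac52$ and at most four from $0$.
Thus $k\in\{1,2,3,4\}$.
Lemmas \ref{lem:formulas} and \ref{lem:small} exclude $1$, $2$ and $3$, so $M_3(4,\frac32,w)$ is toroidal.
Proposition \ref{prop:known}(3) now gives
\[
w\in\bigl\{\infty,0,1,2,3,\tfrac12,\tfrac32,\tfrac52\bigr\}.
\]
Only $w=1$ and $w=\frac12$ satisfy $|3u-2v|=1$, and $w=1$ is excluded by Lemmas \ref{lem:formulas}(6) and \ref{lem:small}.
Hence $E(K)$ and its meridian are uniquely determined, and $K$ is unique up to mirror image.
Since the $(-2,3,7)$-pretzel knot satisfies the hypothesis, $K$ is this knot or its mirror image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Parts (1) and (2) are Lemmas \ref{lem:hyp}, \ref{lem:tunnel}, \ref{lem:n=1} and \ref{lem:consecutive}.

For (3), choose $2\le n_1<\dots<n_N$ so that the numbers $5n_i+3$ are prime.
By the Chinese remainder theorem, there are arbitrarily large $m$ such that
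\[
m=5n_i^2+5n_i+1+j_i(5n_i+3)^2\qquad (i=1,\dots,N)
\]
for some integers $j_i$.
If $m$ is large, then each $r_i=(5n_i+6)j_i+n_i+1$ exceeds $n_N$.
We have $K_{n_i,j_i}(m+2)=Y(r_i,3;n_i,3)$.
The two pieces have unique Seifert fibrations, which do not match, so they form the torus decomposition of this manifold.
Hence the manifold determines the multiset $\{3,3,n_i,r_i\}$, and thus $n_i$.
So the $N$ knots are distinct.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:types}]
By Proposition \ref{prop:far}, any two slopes in $\T(K)$ have distance at most three.
If all three are integers, then $\T(K)$ has one of the first three types.

Otherwise, $\T(K)$ consists of a half-integer $s$ and two of the integers $s\pm\frac12$, $s\pm\frac32$ \cite{GL1,GWZ}.
By \cite{GL2}, $K$ is an Eudave-Mu\~noz knot with its distinguished slope $s$.
For these knots, $K(s\pm\frac12)$ are Seifert fibered over $S^2$ with at most three exceptional fibers \cite{EM1,EM2}.
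Lemma \ref{lem:small} then gives $\T(K)=\{s-\frac32,s,s+\frac32\}$, which is the fourth type.

Conversely, as $j$ runs over the positive integers, the four types are realized by $K_{2,j}$, by $K_{1,j}$, by the mirror image of $K_{1,j}$, and by $B_j$.
\end{proof}

We close with the example mentioned in the introduction.
Take $n=2$ and $x=\frac13$.
The manifold $M_5(\cdot,\frac13,-2,3,-\frac12)$ is hyperbolic by Proposition \ref{prop:known}(1).
As in Lemma \ref{lem:sphere}, its $\infty$-filling is surgery on the Hopf link with coefficients $\frac13$ and $-\frac{11}5$, which is a lens space of order $26$.
By Lemma \ref{lem:fillings}, its $2$-filling is $M_4(\frac23,\frac23,-1,-1)\cong M_3(\frac53,\frac23,0)$.
Hence the four consecutive slopes $-1,0,1,2$ yield the toroidal manifolds
\[
Y(2,3;3,3),\quad Y(3,2;3,2),\quad Y(2,3;2,3),\quad Y(2,3;3,3).
\]
Hyperbolic manifolds with four toroidal fillings were known before \cite{D}.
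This one has exactly the configuration of slopes which remains open for knots in $S^3$.

\begin{thebibliography}{MPR}

\bibitem[ALR]{ALR} B. Audoux, A. G. Lecuona and F. Roukema, \textit{On hyperbolic knots in $S^3$ with exceptional surgeries at maximal distance}, Algebr. Geom. Topol. \textbf{18} (2018); arXiv:1701.01751.

\bibitem[D]{D} N. M. Dunfield, \textit{A census of exceptional Dehn fillings}, in Characters in low-dimensional topology, Contemp. Math. \textbf{760} (2020); arXiv:1812.11940.

\bibitem[EM1]{EM1} M. Eudave-Mu\~noz, \textit{Non-hyperbolic manifolds obtained by Dehn surgery on hyperbolic knots}, in Geometric topology (Athens, GA, 1993), AMS/IP Stud. Adv. Math. \textbf{2.1} (1997), 35--61.

\bibitem[EM2]{EM2} M. Eudave-Mu\~noz, \textit{On hyperbolic knots with Seifert fibered Dehn surgeries}, Topology Appl. \textbf{121} (2002).

\bibitem[Ga]{Ga} D. Gabai, \textit{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987).

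\bibitem[GL1]{GL1} C. McA. Gordon and J. Luecke, \textit{Dehn surgeries on knots creating essential tori, I}, Comm. Anal. Geom. \textbf{3} (1995).

\bibitem[GL2]{GL2} C. McA. Gordon and J. Luecke, \textit{Non-integral toroidal Dehn surgeries}, Comm. Anal. Geom. \textbf{12} (2004).

\bibitem[GW1]{GW1} C. McA. Gordon and Y.-Q. Wu, \textit{Toroidal and annular Dehn fillings}, Proc. London Math. Soc. \textbf{78} (1999); arXiv:math/9705221.

\bibitem[GW2]{GW2} C. McA. Gordon and Y.-Q. Wu, \textit{Toroidal Dehn fillings on hyperbolic $3$-manifolds}, Mem. Amer. Math. Soc. \textbf{194} (2008), no. 909; arXiv:math/0512038.

\bibitem[GWZ]{GWZ} C. McA. Gordon, Y.-Q. Wu and X. Zhang, \textit{Non-integral toroidal surgery on hyperbolic knots in $S^3$}, Proc. Amer. Math. Soc. \textbf{128} (2000); arXiv:math/9704222.

\bibitem[Ma]{Ma} B. Martelli, \textit{Dehn surgery on the minimally twisted seven-chain link}, arXiv:1808.08430.

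\bibitem[MP]{MP} B. Martelli and C. Petronio, \textit{Dehn filling of the ``magic'' $3$-manifold}, Comm. Anal. Geom. \textbf{14} (2006); arXiv:math/0204228.

\bibitem[MPR]{MPR} B. Martelli, C. Petronio and F. Roukema, \textit{Exceptional Dehn surgery on the minimally twisted five-chain link}, Comm. Anal. Geom. \textbf{22} (2014); arXiv:1109.0903.

\bibitem[R]{R} F. Roukema, \textit{Exceptional slopes on manifolds of small complexity}, arXiv:1210.1824.

\bibitem[T]{T} M. Teragaito, \textit{Hyperbolic knots with three toroidal Dehn surgeries}, J. Knot Theory Ramifications \textbf{17} (2008); arXiv:0705.3715.

\end{thebibliography}

\end{document}
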